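\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\lam}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\bf A Short Proof of the Weak and Strong Laws for the Largest Nearest\\
Neighbor Link under Exponential Power Densities}\\[0.15in]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
\begin{center}\parbox{5in}{
Consider $n$ independent points in $\R^d$, $d\ge2$, with density proportional
to $e^{-\lam\|x\|^\al}$, and let $d_n$ be the largest distance from one of the
points to its nearest neighbor. Gupta and Iyer obtained a Poisson limit for the
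number of isolated points, a Gumbel limit for $d_n$, and almost sure bounds
showing that $d_n\to0$ if $\al>1$ and $d_n\to\infty$ if $\al\le1$. We give a
short proof of all three results, for all $\al,\lam>0$, working directly with
the sample of size $n$. After a single estimate for the mass of a ball, the
weak laws need only dominated convergence and the strong law only union bounds.
The same argument shows that both almost sure bounds are attained.}
\end{center}

\noindent{\sl AMS subject classifications}: Primary 60D05, 60G70;
Secondary 60F05, 60F15.\\
{\sl Keywords}: Random geometric graphs, largest nearest neighbor link,
isolated vertices, method of moments, strong law.

\section{Introduction and main results}

Let $X_1,X_2,\ldots$ be independent random points with common density
\begin{equation}\label{f}
f(x)=A_d\,e^{-\lam\|x\|^\al},\qquad x\in\R^d,\quad d\ge2,\quad \al,\lam>0,
\end{equation}
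where $\|\cdot\|$ denotes Euclidean length and $A_d$ is the normalizing
constant. The subject of this paper is the largest nearest neighbor distance
\[
d_n=\max_{i\le n}\ \min_{j\le n,\,j\ne i}\|X_i-X_j\|.
\]
Join two of the points $X_1,\ldots,X_n$ when their distance is less than $r$,
and let $W_n(r)$ count the isolated vertices of the resulting graph. Thus
$d_n<r$ if and only if $W_n(r)=0$.

For uniform points in a cube, weak laws for $d_n$ are due to Steele and Tierney
(1986), Dette and Henze (1989) and Penrose (1997), and strong laws to Appel and
Russo (1997). More general densities of compact support are treated in Penrose
(1999) and Penrose and Yang (2024); Penrose (2003) is the standard reference.
For unbounded support, Penrose (1998) found the Gumbel limit for normal samples,
and Hsing and Rootz\'en (2005) found it for a wide class of planar
distributions. The family (\ref{f}) was settled in every dimension by Gupta and
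Iyer (2010), who also proved a strong law. Our purpose is to give a much simpler
proof of their results.

Write $\log_2n=\log\log n$ and $\log_3n=\log\log\log n$. Let $\theta_d$ be the
volume of the unit ball of $\R^d$, let $Po(\nu)$ be the Poisson law of mean
$\nu$, and put
\begin{equation}\label{hC}
h_n=\lam\al\,(\lam^{-1}\log n)^{1-1/\al},\qquad
C_d=\frac{(2\pi(d-1))^{(d-1)/2}}{d\,\theta_d\,\al^{d-1}} .
\end{equation}

\begin{thm}\label{t1}
Let $\beta\in\R$, and suppose that
\begin{equation}\label{rn}
h_nr_n-(d-1)\log_2n+\frac{d-1}{2}\log_3n\to\beta .
\end{equation}
Then $W_n(r_n)$ converges in distribution to $Po(e^{-\beta}/C_d)$.
\end{thm}

The limit law of $d_n$ follows at once.

\begin{thm}\label{t2}
For every $\beta\in\R$,
\[
\lim_{n\to\infty}P\Big[h_nd_n-(d-1)\log_2n+\frac{d-1}{2}\log_3n
\le\beta-\log C_d\Big]=\exp(-e^{-\beta}).
\]
\end{thm}

These statements correct two slips in the arXiv version of Gupta and Iyer
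(2010), which is the version we refer to. Since
$\theta_d\theta_{d-1}=2(2\pi)^{d-1}/d!$, our constant can be written as
\[
C_d=\frac{\al^{1-d}\,\theta_{d-1}(d-1)!}{2}
\Big(\frac{d-1}{2\pi}\Big)^{(d-1)/2}.
\]
It is printed there with $\al$ in place of $\al^{1-d}$, although the last
display in the proof of their Lemma 2.2 evaluates to the value above. Also,
their Theorem 1.2 has $+\log C_d$ where their Theorem 1.1 gives $-\log C_d$.

Gupta and Iyer prove the next result with ``$\ge$'' for the lower limit and
``$\le$'' for the upper limit. Equality takes only a few more lines.

\begin{thm}\label{t3}
With probability one,
\[
\liminf_{n\to\infty}\frac{(\lam^{-1}\log n)^{1-1/\al}\,d_n}{\log_2n}
=\frac{d-1}{\al\lam},\qquad
\limsup_{n\to\infty}\frac{(\lam^{-1}\log n)^{1-1/\al}\,d_n}{\log_2n}
=\frac{d}{\al\lam}.
\]
In particular, almost surely, $d_n\to0$ if $\al>1$ and $d_n\to\infty$ if
$\al\le1$.
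\end{thm}

For the weak law, Gupta and Iyer follow Penrose (1998). They pass to a Poisson
sample, compute the mean number of isolated points over four ranges of the
radius, bound the pair integrals of the Chen--Stein method, and de-Poissonize.
Their strong law uses a covering argument, a packing argument and a second
Poisson coupling. None of these steps is needed here.

We label a point by its direction and by the expected number $u$ of sample
points farther from the origin. The expected number of its neighbors is then
asymptotically a multiple of $u$. In these coordinates each factorial moment of
$W_n(r_n)$ is an integral whose integrand converges almost everywhere and has an
integrable bound, so overlapping balls require no separate estimate. For the
lower bound in the strong law, we count close pairs in a fixed number of cones.

Several ingredients are borrowed. The ball asymptotic in Lemma~\ref{ball} is a
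form of Lemma 2.1 of Gupta and Iyer (2010), which extends the normal case of
Penrose (1998). We prove it afresh, by the same linearization and slicing. The
monotonicity in that lemma is a case of the inequality of Anderson (1955).
Factorial moments were applied to other nearest neighbor maxima by Henze (1982)
and by Gy\"orfi, Henze and Walk (2019), together with an analysis of clusters of
overlapping balls. Blocking along a geometric subsequence is standard and is
also used by Gupta and Iyer. That the upper limit is attained comes from the
classical Borel--Cantelli argument for sample maxima.

Apart from calculus and the Borel--Cantelli lemmas, we use only the method of
moments, in the following form (Gy\"orfi, Henze and Walk (2019),
Proposition 1).
\begin{quote}
{\it Let $E_{n,1},\ldots,E_{n,n}$ be exchangeable events and let
$0<\nu<\infty$. If $n^kP[E_{n,1}\cap\cdots\cap E_{n,k}]\to\nu^k$ for each
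$k\ge1$, then the number of these events that occur converges in distribution
to $Po(\nu)$.}
\end{quote}

\section{Proofs and supporting results}

Let $B(x,r)$ be the open ball with center $x$ and radius $r$, and let
$e_1=(1,0,\ldots,0)$. Put
\[
I(\rho,r)=P[X_1\in B(\rho e_1,r)],\qquad T(\rho)=P[\|X_1\|>\rho].
\]
By symmetry, $B(x,r)$ has mass $I(\|x\|,r)$. For $0<u<n$, define the decreasing
function $\rho_n(u)$ by $nT(\rho_n(u))=u$. Let $\sigma$ be the uniform
probability measure on the unit sphere $S$. Since $T(\|X_1\|)$ is uniform on
$(0,1)$ and independent of the direction of $X_1$,
\begin{equation}\label{coord}
\text{the substitution } x=\rho_n(u)\,\omega \text{ turns } nf(x)\,dx
\text{ into } du\,\sigma(d\omega) \text{ on } (0,n)\times S .
\end{equation}
Given a sequence of radii $r_n$, we write
\[
J_n(u)=nI(\rho_n(u),r_n).
\]
All our computations with the density are contained in the following lemma.

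\begin{lem}\label{ball}
The function $J_n$ is non-decreasing. Suppose that $s_n:=h_nr_n\to\infty$ and
$s_n=O(\log_2n)$, and put
\[
L=\log n,\qquad
c_n=\frac{(2\pi s_n)^{(d-1)/2}\,e^{s_n}}{d\,\theta_d\,(\al L)^{d-1}} .
\]
Then, uniformly over $L^{-2}\le u\le L^2$,
\begin{equation}\label{lin}
\frac{J_n(u)}{c_nu}\to1,\qquad \frac{r_n}{\rho_n(u)}\to0 .
\end{equation}
Consequently, for all large $n$,
\begin{equation}\label{low}
J_n(u)\ge\tfrac12\,c_n\min(u,L^2),\qquad L^{-2}\le u<n .
\end{equation}
\end{lem}

\pf{Proof}
Let $0\le\rho<\rho'$. Reflection in the hyperplane $y_1=(\rho+\rho')/2$ maps
$B(\rho'e_1,r)\setminus B(\rho e_1,r)$ onto
$B(\rho e_1,r)\setminus B(\rho'e_1,r)$, and moves each point of the first set
closer to the origin. Hence $I(\rho',r)\le I(\rho,r)$, and $J_n$ is
non-decreasing. In particular, (\ref{low}) follows from (\ref{lin}).

Write $h=\lam\al\rho^{\al-1}$. By l'H\^opital's rule, as $\rho\to\infty$,
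\begin{equation}\label{tail}
T(\rho)=d\,\theta_d\int_\rho^\infty v^{d-1}f(ve_1)\,dv
\sim d\,\theta_d\,\rho^{d-1}f(\rho e_1)/h .
\end{equation}
Now take $\rho=\rho_n(u)$ and $s=hr_n$. The estimates that follow are uniform
over $L^{-2}\le u\le L^2$. Since $T(\rho)=u/n$, taking logarithms in
(\ref{tail}) gives $\lam\rho^\al=L+O(\log L)$. Therefore
$h/h_n=1+O(L^{-1}\log L)$, and
\[
s=s_n+o(1),\qquad h\rho\sim\al L,\qquad
\frac{r_n}{\rho}=\frac{s}{h\rho}=O\Big(\frac{\log L}{L}\Big).
\]
This proves the second limit in (\ref{lin}). Because
$\|e_1+z\|^\al=1+\al z_1+O(\|z\|^2)$ near $z=0$, for $\|y\|<r_n$ we have
\[
\lam\|\rho e_1+y\|^\al=\lam\rho^\al+hy_1+O\big(L\,r_n^2/\rho^2\big)
=\lam\rho^\al+hy_1+o(1).
\]
Substituting $z=hy$ and slicing the ball at $z_1=v-s$, we obtain
\begin{align*}
\frac{h^d\,I(\rho,r_n)}{f(\rho e_1)}\sim\int_{B(0,s)}e^{-z_1}\,dz
&=\theta_{d-1}(2s)^{\frac{d-1}{2}}e^s\int_0^{2s}e^{-v}
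\Big(v\Big(1-\frac{v}{2s}\Big)\Big)^{\frac{d-1}{2}}dv\\
&\sim(2\pi s)^{\frac{d-1}{2}}e^s ,
\end{align*}
by monotone convergence and the identity
$\theta_{d-1}\Gamma(\frac{d+1}{2})=\pi^{(d-1)/2}$. Dividing by (\ref{tail}),
\[
\frac{J_n(u)}{u}=\frac{I(\rho,r_n)}{T(\rho)}
\sim\frac{(2\pi s)^{(d-1)/2}e^s}{d\,\theta_d\,(h\rho)^{d-1}}\sim c_n .
\]
\qed

We shall also use the fact that points in different directions are far apart.
For $a,b\ge0$ and $\omega,\omega'\in S$,
\begin{equation}\label{sep}
\|a\omega-b\omega'\|^2=(a-b)^2+ab\,\|\omega-\omega'\|^2
\ge\min(a,b)^2\,\|\omega-\omega'\|^2 .
\end{equation}

\pf{Proof of Theorem~\ref{t1}}
Under (\ref{rn}), Lemma~\ref{ball} applies and $c_n\to c:=C_de^\beta$. Fix
$k\ge1$. Conditioning on $X_1,\ldots,X_k$ and using (\ref{coord}), we get
\begin{equation}\label{mom}
n^kP[X_1,\ldots,X_k\text{ are isolated}]
=\int_{((0,n)\times S)^k}\chi_n\,(1-p_n)^{n-k}
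\prod_{i=1}^kdu_i\,\sigma(d\omega_i).
\end{equation}
Here $x_i=\rho_n(u_i)\omega_i$, the number $p_n$ is the mass of
$\bigcup_iB(x_i,r_n)$, and $\chi_n$ is the indicator that $\|x_i-x_j\|\ge r_n$
for all $i\ne j$. Extend the integrand by zero to $((0,\infty)\times S)^k$.

Fix $u_1,\ldots,u_k>0$ and distinct directions $\omega_1,\ldots,\omega_k$; this
excludes only a null set. By (\ref{lin}) and (\ref{sep}), the balls
$B(x_i,r_n)$ are disjoint for large $n$. Then $\chi_n=1$ and
$np_n=\sum_iJ_n(u_i)\to c\sum_iu_i$. So the integrand tends to
$\prod_ie^{-cu_i}$ almost everywhere.

Whether or not the balls overlap, their union contains each of them, so
$np_n\ge k^{-1}\sum_iJ_n(u_i)$. For $1\le u<n$ we have
$\min(u,L^2)\ge(\log u)^2$. Hence (\ref{low}) shows that, for large $n$,
$J_n(u)\ge\frac c4(\log^+u)^2$ on all of $(0,n)$, where $\log^+=\max(\log,0)$.
For large $n$ the integrand is therefore at most
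\[
e^{-np_n/2}\le\prod_{i=1}^k\exp\Big(-\frac{c}{8k}(\log^+u_i)^2\Big).
\]
This bound is integrable and does not depend on $n$. By dominated convergence,
(\ref{mom}) tends to $(\int_0^\infty e^{-cu}\,du)^k=c^{-k}$. The method of
moments now gives the limit $Po(1/c)$.
\qed

\pf{Proof of Theorem~\ref{t2}}
Let $Y_n=h_nd_n-(d-1)\log_2n+\frac{d-1}{2}\log_3n$. Choose $r_n$ so that the
left side of (\ref{rn}) equals $\beta$. Then
$P[Y_n<\beta]=P[W_n(r_n)=0]\to\exp(-e^{-\beta}/C_d)$. The limit is continuous
in $\beta$, so it is also the limit of $P[Y_n\le\beta]$. Replace $\beta$ by
$\beta-\log C_d$.
\qed

We turn to the strong law. For a fixed $t>0$, take from now on
\[
r_n=\frac{t\log_2n}{h_n}.
\]
Lemma~\ref{ball} applies, with
\begin{equation}\label{cn}
c_n=(\log n)^{t-d+1+o(1)} .
\end{equation}
In the next two proofs $m=2^j$ and $L=\log m=j\log2$, so a bound $O(L^{-\gamma})$
with $\gamma>1$ is summable in $j$. Note also that $r_n/r_m\to1$ uniformly over
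$m\le n\le2m$.

\begin{prop}\label{up}
If $t>d$, then $\limsup_nd_n/r_n\le1$ almost surely.
\end{prop}

\pf{Proof}
Suppose that $d_n\ge r_m$ for some $n\in[m,2m]$. Then there is an $i\le2m$ such
that $B(X_i,r_m)$ contains no $X_l$ with $l\le m$, $l\ne i$. By (\ref{coord}),
the probability of this is at most
\[
2m\,E\big[(1-I(\|X_1\|,r_m))^{m-1}\big]\le2\int_0^me^{-J_m(u)/2}\,du
\le2\Big(L^{-2}+\frac4{c_m}+me^{-c_mL^2/4}\Big)
\]
for large $m$, where we split the integral at $L^{-2}$ and $L^2$ and used
(\ref{low}). Since $t-d+1>1$ in (\ref{cn}), all three terms are summable in
$j$. Apply the Borel--Cantelli lemma.
\qed

\begin{prop}\label{down}
If $0<t<d-1$, then $\liminf_nd_n/r_n\ge1$ almost surely.
\end{prop}

\pf{Proof}
Put $\ep=\min(1,(d-1-t)/3)$ and fix an integer $K>1/\ep$. Choose disjoint closed
caps $S_1,\ldots,S_K\subset S$, each of the same measure $\sigma(S_l)=a>0$, and
let
\[
D_l=\{v\omega:\ v>\rho_m(L^\ep),\ \omega\in S_l\},\qquad l=1,\ldots,K.
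\]
Each $D_l$ has mass $aL^\ep/m$. The probability that some $D_l$ contains none of
$X_1,\ldots,X_m$ is thus at most $Ke^{-aL^\ep}$, which is summable in $j$. By
(\ref{lin}) and (\ref{sep}), the sets $D_l$ are more than $2r_m$ apart for large
$m$.

Suppose that every $D_l$ contains one of $X_1,\ldots,X_m$, and that $d_n<r_m$
for some $n\in[m,2m]$. Then for each $l$ there are indices $i_l\le m$ and
$i_l'\le2m$, with $i_l'\ne i_l$, such that
\[
X_{i_l}\in D_l,\qquad\|X_{i_l}-X_{i_l'}\|<r_m .
\]
The separation of the sets $D_l$ forces all $2K$ indices to be distinct. There
are at most $(2m^2)^K$ choices of such indices. For each choice the $K$ pairs
are independent and, by the monotonicity of $J_m$, each pair satisfies its
condition with probability at most $(aL^\ep/m)(J_m(L^\ep)/m)$. So the event in
question has probability at most
\[
\big(2aL^\ep J_m(L^\ep)\big)^K\sim\big(2ac_mL^{2\ep}\big)^K\le L^{-K\ep+o(1)},
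\]
by (\ref{lin}) and (\ref{cn}). This too is summable in $j$, and the
Borel--Cantelli lemma completes the proof.
\qed

\pf{Proof of Theorem~\ref{t3}}
Let $Z_n=h_nd_n/\log_2n=t\,d_n/r_n$. We must show that $\liminf Z_n=d-1$ and
$\limsup Z_n=d$ almost surely. Propositions~\ref{up} and~\ref{down}, applied to
rational $t$, give
\[
d-1\le\liminf_{n\to\infty}Z_n\le\limsup_{n\to\infty}Z_n\le d
\qquad\text{a.s.},
\]
which is the strong law of Gupta and Iyer. It remains to see that both bounds
are attained.

By Theorem~\ref{t2}, $Z_n\to d-1$ in probability, and hence almost surely along
a subsequence. So $\liminf Z_n=d-1$.

Finally, let $0<t<d$. The events $F_n=\{\|X_n\|>\rho_n(1/\log n)\}$ are
independent and have probabilities $1/(n\log n)$, so almost surely infinitely
many of them occur. If $d_n<r_n$, then one of $X_1,\ldots,X_{n-1}$ lies in
$B(X_n,r_n)$. By Lemma~\ref{ball} and (\ref{cn}),
\[
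P[F_n\cap\{d_n<r_n\}]\le\frac{J_n(1/\log n)}{n\log n}
=\frac{1}{n(\log n)^{1+d-t+o(1)}},
\]
which is summable in $n$. Thus $Z_n\ge t$ infinitely often, almost surely.
Letting $t\uparrow d$ through the rationals gives $\limsup Z_n=d$.
\qed

\end{document}
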